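\documentclass[12pt,a4paper]{amsart}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\allowdisplaybreaks

\begin{document}

\title[Rigid words and the embedding problem]
{Rigid words in the braid groups\\ and the embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Han and Ko that, among linearly
spanned graphs without multiple edges, only the Artin graphs and the
inner-complete graphs have the embedding property. It exhibits words to
which no short positive relation applies, and it uses no canonical forms.
\end{abstract}

\maketitle

\section{Introduction}

We will give a short proof of the classification of the linearly spanned
graphs that have the embedding property. The edges of a graph drawn in the
plane with $n$ vertices determine half twists in the braid group $B_n$. The
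embedding property asks that finitely many relations account for all
equalities between positive words in these half twists. Garside \cite{Ga}
proved it for the Artin generators, and Birman, Ko and Lee \cite{BKL} for
the band generators. Han and Ko \cite[Theorem 4.5]{HK} showed that there is
no other example among the linearly spanned graphs without multiple edges.
This class includes the simple connected planar graphs, which were studied
by Sergiescu \cite{Se}.

Their proof lists the graphs with four vertices, finds an infinite family of
relations for each bad one, and checks these families with the canonical
forms of \cite{BKL}. It then pieces the four-vertex subgraphs together and
treats two remaining series, the polygons and the pseudo polygons. Our
families of relations are theirs, apart from two small variations. What
changes is the way they are checked and assembled. Each relation has a side
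$Uc^kV$, and we only need to know that its halves $Uc^j$ and $c^jV$ cannot
be rewritten. The main tool is that a positive word for a braid supported in
a disk has all its letters supported in that disk. The list of graphs is
replaced by a two-step argument at a vertex of valency three, and the
graphs without such a vertex are reduced to words in Artin generators.

The statement about disks strengthens \cite[Theorem 4.1]{HK}. It is an
immediate consequence of the Dehornoy order, which Orevkov \cite{Or} used as
an obstruction to quasipositivity, and its analogue for Dehn twists appears
in \cite{BMV}. Relations containing a high power were also used by Bessis
and Corran \cite{BC} to exclude finite positive presentations for complex
braid groups. Words to which no relation applies were used by Guynee
\cite{Gu} for the monoid generated by all positive half twists.

\section{Linearly spanned graphs and known presentations}

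A {\em graph} consists of $n$ vertices in the plane and finitely many simple
arcs, its edges, each joining two vertices and missing the others. Edges may
share ends and may cross transversely. As in \cite{HK}, whenever subarcs of
two edges cobound a disk with a corner at a crossing, a vertex is required
to lie inside that disk. A {\em pseudo face} is the inside of a simple closed
curve that runs along edges and passes through a crossing. We will only need
curves that turn a corner at the crossing. A graph is {\em linearly spanned}
if it is connected and no pseudo face contains a vertex.

From now on graphs are linearly spanned and have no multiple edges. Thus two
edges have at most one point in common. In particular, adjacent edges do not
cross.

We identify an edge with the positive half twist along it. We identify two
graphs if an orientation-preserving homeomorphism of the plane matches their
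edges up to isotopy. A {\em word over} a graph $\Gamma$ is a product of edges
of $\Gamma$, without inverses, and the sign $=$ always means equality in
$B_n$. The graph has the {\em embedding property} if there is a finite set of
equalities between words over $\Gamma$ whose repeated application to subwords
transforms any word into any equal word. In \cite{HK} these relations are also
required to present $B_n$. That holds in the two examples below, and we do not
need it to exclude the others.

Reflecting the plane and reading words backwards preserves equalities between
positive words. We call this operation {\em mirroring}.

An {\em Artin graph} is a path without crossings. Its {\em Artin relations}
are $xy=yx$ for disjoint edges and $xyx=yxy$ for adjacent edges. The
{\em inner-complete graph} consists of all chords $[i,j]=[j,i]$ of a convex
polygon with vertices $1,\dots,n$. We number the vertices in the direction for
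which the {\em band relations} read
\begin{equation}\label{band}
\begin{aligned}
{[i,j][j,l]}&=[j,l][l,i]=[l,i][i,j]&&\text{for $i,j,l$ in cyclic order,}\\
xy&=yx&&\text{for disjoint chords $x,y$.}
\end{aligned}
\end{equation}
A chord $y$ {\em divides} a word $X$ in the chords if $X=yY$ for some word $Y$
in the chords. We quote the following results.

\begin{thm}[{\cite{Ga}, \cite[Theorems 2.4 and 2.7]{BKL}}]\label{known}
\
\begin{enumerate}
\item[(a)] Equal words over an Artin graph are connected by Artin relations.
\item[(b)] Equal words in the chords are connected by band relations.
\item[(c)] Let $x,y$ be distinct chords that do not cross, and let $xx'=yy'$
be the band relation whose sides begin with them. If $y$ divides $xX$, where
$X$ is a word in the chords, then $x'$ divides $X$.
\end{enumerate}
\end{thm}

Write $s_i=[i,i+1]$ for the sides of the polygon, with indices modulo $n$. If
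$i$ is not among the consecutive vertices $j,\dots,l$, then \eqref{band} gives
\begin{equation}\label{slide}
[i,j]\,s_js_{j+1}\cdots s_{l-1}=s_js_{j+1}\cdots s_{l-1}\,[i,l].
\end{equation}
For $n=4$ put $d=[1,3]$ and $e=[2,4]$. The band relations are then
\begin{equation}\label{square}
\begin{aligned}
s_1s_2&=s_2d=ds_1,&\quad s_3s_4&=s_4d=ds_3,&\quad s_1s_3&=s_3s_1,\\
s_2s_3&=s_3e=es_2,& s_4s_1&=s_1e=es_4,& s_2s_4&=s_4s_2.
\end{aligned}
\end{equation}
Let $f=s_3s_2s_3^{-1}$ be the arc from $2$ to $4$ that runs outside the square
along $s_2$ and $s_3$. Put $K=\{s_1,s_2,s_3,s_4,d,e\}$ and
$K'=\{s_1,s_2,s_3,s_4,d,f\}$, as in Figure~\ref{fig}.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\foreach \x in {0,4}{
 \begin{scope}[shift={(\x,0)}]
 \draw (0,0)--node[below]{$s_1$}(2,0)--node[right]{$s_2$}(2,2)
   --node[above]{$s_3$}(0,2)--node[left]{$s_4$}(0,0);
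 \draw (0,0)--node[pos=0.25,above]{$d$}(2,2);
 \fill (0,0) circle (2pt) node[below left]{$1$};
 \fill (2,0) circle (2pt) node[below right]{$2$};
 \fill (2,2) circle (2pt) node[above right]{$3$};
 \fill (0,2) circle (2pt) node[above left]{$4$};
 \end{scope}}
\draw (2,0)--node[pos=0.25,above]{$e$}(0,2);
\draw (6,0)..controls (8.4,2.2) and (6.2,4.4)..node[above right]{$f$}(4,2);
\begin{scope}[shift={(10,1.1)}]
 \draw (60:1.3)--node[pos=0.7,above]{$d$}(180:1.3)
   --node[left]{$s_1$}(240:1.3)--node[below]{$s_2$}(300:1.3)
   --node[right]{$s_3$}(0:1.3)--node[pos=0.3,above]{$e$}(120:1.3);
 \foreach \a/\i in {180/1,240/2,300/3,0/4,60/5,120/6}{
  \fill (\a:1.3) circle (2pt); \node at (\a:1.65){$\i$};}
\end{scope}
\end{tikzpicture}
\caption{The graphs $K$, $K'$ and $\Pi_6$.}\label{fig}
\end{figure}

\begin{lem}\label{four}
Let $\Gamma$ have four vertices. If it has a crossing, then it can be drawn
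with $\{d,e\}\subset\Gamma\subset K$. If it has a vertex of valency three, then
it can be drawn so that it contains $s_1,d,s_4$ and lies in $K$ or in $K'$.
\end{lem}

\begin{proof}
Draw two crossing edges as $d$ and $e$. Any other edge is adjacent to both, so
it crosses neither. It bounds a pseudo face together with half of $d$ and half
of $e$. This face contains no vertex, so the edge is a side of the square. A
vertex of valency three, if there is one, can be numbered $1$.

Now suppose that there is no crossing and that a vertex $p$ has valency three.
If some triangle encloses the fourth vertex, draw it as $s_1,f,s_4$, and draw
an edge from the fourth vertex as $d$. Then $\Gamma\subset K'$. Otherwise every
edge not at $p$ closes off one of the three angles at $p$. Three such edges
would enclose $p$, so some angle stays open and we may draw
$\Gamma\subset\{s_1,d,s_4,s_2,s_3\}$ with $p=1$.
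\end{proof}

\section{Positive words supported in a disk}

A braid is {\em quasipositive} if it is a product of positive half twists along
arbitrary arcs. Quasipositive braids are closed under conjugation. Hence, if
$V$ is obtained from a word $W$ over $\Gamma$ by deleting letters, then
$V^{-1}W$ and $WV^{-1}$ are quasipositive.

For a disk $D$ whose boundary misses the vertices, let $B(D)\subset B_n$ be the
subgroup of braids supported in $D$.

\begin{lem}\label{disk}
If a product $x_1\cdots x_r$ of positive half twists lies in $B(D)$, then so
does every $x_i$.
\end{lem}

\begin{proof}
The Dehornoy order \cite{De} is a left-invariant total order on $B_n$ in which
the subgroups $\langle\sigma_j,\dots,\sigma_{n-1}\rangle$ are convex and every
conjugate of an Artin generator $\sigma_i$ is greater than $1$. The last fact is
due to Laver \cite{La}; see \cite[Chapter II]{DDRW} for all of these
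statements. After a conjugation, $B(D)$ is one of these convex subgroups. Since
$1<x_1<x_1x_2<\dots<x_1\cdots x_r$, it contains all the partial products.
\end{proof}

Let $\Gamma_D$ be the set of edges of $\Gamma$ that lie in $B(D)$. These edges
join vertices in $D$, and erasing the other vertices identifies $B(D)$ with the
braid group of the vertices in $D$. So $\Gamma_D$, when it connects these
vertices, is a linearly spanned graph in its own right.

\begin{cor}\label{restrict}
A word over $\Gamma$ that represents an element of $B(D)$ is a word over
$\Gamma_D$. If $\Gamma$ has the embedding property, then so does $\Gamma_D$.
\end{cor}

\begin{proof}
The first assertion is Lemma~\ref{disk}. It shows that a chain of relations
between two words over $\Gamma_D$ passes only through words over $\Gamma_D$.
\end{proof}

For a vertex $p$ of the convex polygon, put $H_p=B(D)$, where $D$ is a thin
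neighborhood of the convex hull of the other vertices. A chord lies in $H_p$
exactly when it does not end at $p$.

\begin{cor}\label{negative}
Let $w$ be a product of chords and inverses of chords. If chords ending at $p$
occur in $w$, but only with negative exponents, then $w$ is not quasipositive.
\end{cor}

\begin{proof}
Moving the other letters to the right gives $w=y_1^{-1}\cdots y_r^{-1}h$, where
$r\ge1$, $h\in H_p$, and the $y_i$ are positive half twists outside $H_p$. If
$w$ were quasipositive, $h=y_r\cdots y_1w$ would contradict Lemma~\ref{disk}.
\end{proof}

Call a word over $\Gamma$ {\em rigid} if no other word over $\Gamma$ is equal
to it. Subwords of rigid words are rigid.

\begin{lem}\label{two}
Let $x,y$ be adjacent edges of $\Gamma$. If $xyx^{-1}$ is not an edge, then
$xy^j$ is rigid for all $j$.
\end{lem}

\begin{proof}
Let $D$ be a thin neighborhood of $x\cup y$. By Corollary~\ref{restrict} we may
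work in $\Gamma_D$, which is either the path $x,y$ or a triangle. In the first
case no Artin relation applies to $xy^j$. In the second case the third edge is
$z=yxy^{-1}$, and the band relations $yx=xz=zy$ do not apply either. Now use
Theorem~\ref{known}.
\end{proof}

\section{Solution of the embedding problem}

The following lemma is a variant of \cite[Lemma 4.3]{HK}.

\begin{lem}\label{halves}
Let $c$ be an edge and let $U,V$ be words over $\Gamma$. Suppose that the
\emph{halves} $Uc^j$ and $c^jV$ are rigid for all $j\ge1$, while $Uc^kV$ is
rigid for no $k\ge1$. Then $\Gamma$ does not have the embedding property.
\end{lem}

\begin{proof}
Given finitely many relations, choose $k$ larger than their lengths. A subword
of $Uc^kV$ of length at most $k$ lies in $Uc^k$ or in $c^kV$, so it is rigid.
Hence none of the relations changes $Uc^kV$, although some other word is equal
to it.
\end{proof}

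In each application we display $Uc^kV$ on the left of an equality and a
different word over $\Gamma$ on the right.

\begin{thm}\label{tripod}
Let $\Gamma$ have four vertices, one of them of valency three. If $\Gamma$ has
the embedding property, then $\Gamma=K$.
\end{thm}

\begin{proof}
Draw $\Gamma$ as in Lemma~\ref{four}, so that $s_1,d,s_4\in\Gamma$. Since
$f^{-1}s_3=s_2^{-1}e$ and $d=s_3s_4s_3^{-1}$, we have
\[
f^{-1}\cdot s_1^js_4d=s_2^{-1}e\,s_1^js_4,\qquad
f^{-1}\cdot s_1^jds_4s_1=s_2^{-1}e\,s_1^js_4s_3^{-1}s_4s_1 .
\]
By Corollary~\ref{negative} with $p=3$, neither braid is quasipositive. So a
word over $\Gamma$ equal to $s_1^js_4d$ or to $s_1^jds_4s_1$ does not contain
$f$, and is a word in the chords.

\subsection*{I. The sides $s_3$ and $s_2$ are edges}
Suppose that $s_3\notin\Gamma$. Let $R=s_2s_1s_4$ if $s_2\in\Gamma$ and
$f\notin\Gamma$, and let $R$ be empty otherwise. We claim that $s_1^js_4dR$ is
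rigid for all $j\ge0$. In either case only words in the chords have to be
considered.

No band relation applies to $dR$ or to $s_3R$, so each is the only word in the
chords for its braid. By Theorem~\ref{known}(c), none of $s_1,e,s_2$ divides
$s_4dR$, for otherwise $s_1$ or $s_2$ would divide $dR$. So a word over $\Gamma$
equal to $s_4dR$ begins with $s_4$ or $d$, and is therefore $s_4dR$ or $ds_3R$.
The second is not a word over $\Gamma$, which proves the claim for $j=0$. Again
by Theorem~\ref{known}(c), if one of $s_2,d,s_4,e$ divides $s_1X$, then $s_2$ or
$e$ divides $X$. Hence for $j\ge1$ none of these four chords divides
$s_1^js_4dR$. Every word over $\Gamma$ equal to it thus begins with $s_1$, and
the claim follows by induction.

We now contradict Lemma~\ref{halves} with $c=s_1$ and $V=s_4dR$.

(i) If $s_2\notin\Gamma$, then
\[
d\,s_1^k\,s_4d=ds_3\,s_1^ks_4=s_4d\,s_1^ks_4 .
\]
The half $ds_1^j$ is rigid by Lemma~\ref{two}, because $ds_1d^{-1}=s_2$.

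(ii) If $s_2,f\in\Gamma$, then $fs_3=s_3s_2=s_2f$ gives
\[
f\,s_1^k\,s_4d=fs_3\,s_1^ks_4=s_2f\,s_1^ks_4 .
\]
The triangle $f,s_1,s_4$ encloses a vertex, so $fs_1f^{-1}\ne s_4$ and the half
$fs_1^j$ is rigid by Lemma~\ref{two}.

(iii) If $s_2\in\Gamma$ and $f\notin\Gamma$, put $z=s_3R=s_3s_2s_1s_4$. Moving
a chord to the right through the four letters of $z$ by \eqref{square} changes
it as follows:
\begin{gather*}
s_1\to s_1\to d\to s_2\to s_2,\qquad s_2\to e\to s_3\to s_3\to d,\\
d\to s_4\to s_4\to e\to s_1 .
\end{gather*}
Since $s_4dR=dz$, we get
\[
ds_2\,s_1^k\,s_4dR=d\,(s_2s_1^kd)\,z=dz\,(ds_2^ks_1)=s_4dR\,ds_2^ks_1 .
\]
The half $ds_2s_1^j$ is rigid, since $\Gamma\subset K$ and no band relation
applies to it.

Thus $s_3\in\Gamma$. Mirroring in the diagonal $d$ shows that $s_2\in\Gamma$.

\subsection*{II. The diagonal $e$ is an edge}
Suppose that $e\notin\Gamma$. By \eqref{square},
\[
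s_4\,s_1^k\,ds_4s_1=e^ks_4s_2\,de=e^ks_2s_4\,de=s_2\,s_3^k\,ds_2s_3 .
\]
The half $s_4s_1^j$ is rigid by Lemma~\ref{two}, because $s_4s_1s_4^{-1}=e$.
For the other half, consider the words
\[
s_1^jd\,s_4s_1,\qquad s_1^jd\,es_4,\qquad s_1^i\,T\,d^{\,j-i}e,
\]
where $0\le i\le j$ and $T$ is one of $ds_1$, $s_1s_2$, $s_2d$. This list is
closed under the relations \eqref{square}. By Theorem~\ref{known}(b) it contains
every word in the chords equal to $s_1^jds_4s_1$. All its members but the first
contain $e$, so the first is rigid. This contradicts Lemma~\ref{halves}.

Hence $\Gamma$ contains $K$, and so $\Gamma=K$.
\end{proof}

For $n\ge4$ the {\em pseudo polygon} $\Pi_n$ is the path of chords
\[
d=[n-1,1],\quad s_1,\ \dots,\ s_{n-3},\quad e=[n-2,n],
\]
whose first and last edges cross (Figure~\ref{fig}). Removing either $d$ or $e$
leaves an Artin graph on $n-1$ vertices. Put $\rho=s_1\cdots s_{n-3}$.

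\begin{lem}\label{pseudo}
Let $A$ be a word in $s_1,\dots,s_{n-3}$ such that no Artin relation applies to
$Ae$. Then $Ae\,d\rho$ is rigid in $\Pi_n$.
\end{lem}

\begin{proof}
We have $d\rho=\rho s_{n-2}$ by \eqref{slide}, and $es_{n-2}=s_{n-1}e$ and
$ds_{n-1}=s_nd$ by \eqref{band}. Therefore
\[
Ae\,d\rho\,(de)^{-1}=Ae\,\rho\,e^{-1}d^{-1}s_n .
\]
This braid is not quasipositive, by Corollary~\ref{negative} with $p=n-1$. So in
a word over $\Pi_n$ equal to $Ae\,d\rho$, no letter $d$ comes anywhere before a
letter $e$. Such a word splits as $YZ$, with no $d$ in $Y$ and no $e$ in $Z$.

The braid $q=Y^{-1}Ae=Z(d\rho)^{-1}$ lies in $H_{n-1}\cap H_n$. With the strands
ordered $n,1,\dots,n-1$, its first and last strands are both split off, so
$q\in\langle s_1,\dots,s_{n-3}\rangle$. Now view $Z=q\,d\rho$ as a positive braid
in the Artin generators $d,s_1,\dots,s_{n-3}$, and delete the strand that starts
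at the vertex $n-1$. This strand is not involved in $q$, and it takes part in
every crossing of $d\rho$. What remains is $q$. Hence $q$ is equal to a positive
word $Q$ in $s_1,\dots,s_{n-3}$.

By Theorem~\ref{known}(a), the equality $YQ=Ae$ forces $YQ$ to be the word $Ae$
itself. So $Q$ is empty and $Y$ is the word $Ae$. Then $Z=d\rho$, and $Z$ is the
word $d\rho$ for the same reason.
\end{proof}

\begin{thm}[Han--Ko]
A linearly spanned graph without multiple edges has the embedding property if
and only if it is an Artin graph or an inner-complete graph.
\end{thm}

\begin{proof}
These graphs have the property by Theorem~\ref{known}. Conversely, let $\Gamma$
have the embedding property.

\subsection*{A vertex of valency at least three}
Let $p$ be such a vertex, and let $D$ be a thin neighborhood of any three edges
at $p$. Then $\Gamma_D$ is a copy of $K$, by Corollary~\ref{restrict} and
Theorem~\ref{tripod}. So any two neighbors of $p$ are adjacent, and every
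neighbor of $p$ again has valency at least three. As $\Gamma$ is connected, any
two of its vertices are adjacent.

For distinct edges $x,y$ at $p$, exactly one of $xyx^{-1}$ and $yxy^{-1}$ is an
edge, since this is so in $K$. Write $x<y$ if it is $xyx^{-1}$. At the vertex
$1$ of $K$ we have $s_4<d$, $d<s_1$ and $s_4<s_1$. Thus any three edges at $p$
are linearly ordered, and always in the same direction of rotation about $p$. It
follows that $<$ is a linear order compatible with the cyclic order at $p$. We
may therefore draw the edges at $p$ as the chords $[1,n]<\dots<[1,3]<[1,2]$. The
remaining edges are then $[1,j][1,i][1,j]^{-1}=[i,j]$ for $1<i<j$, so $\Gamma$
is inner-complete.

In the remaining cases $\Gamma$ is a path or a cycle.

\subsection*{Paths and cycles without crossings}
A path is an Artin graph and a triangle is inner-complete. Otherwise
$\Gamma=\{s_1,\dots,s_n\}$ with $n\ge4$. Put $y=s_3\cdots s_{n-1}$, which
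commutes with $s_1$. By \eqref{band} and \eqref{slide},
\[
s_1\,s_2^k\,y=[1,3]^k\,y\,s_1=y\,s_n^k\,s_1 .
\]
The halves $s_1s_2^j$ and $s_2^jy$ lie in $H_n$ and $H_1$. The edges of $\Gamma$
in either subgroup form an Artin graph, and no Artin relation applies to the
halves. They are rigid by Corollary~\ref{restrict} and Theorem~\ref{known}(a),
contrary to Lemma~\ref{halves}.

\subsection*{Paths and cycles with a crossing}
Choose a shortest subpath whose first and last edges cross. It has at least
three edges and no other crossing. Its loop bounds a pseudo face, which contains
no vertex, so its two loose ends lie outside the loop. Hence the subpath is a
pseudo polygon in a thin neighborhood $D$ of itself and this face. By
Corollary~\ref{restrict} we may replace $\Gamma$ by $\Gamma_D$, and we let $n$ be
the new number of vertices.

Since all valencies are at most two, the only possible edge outside $\Pi_n$ joins
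its two ends. Such an edge would form with $d$ and $e$ a subpath of length three
with a crossing, and minimality would give $n=4$. So by Lemma~\ref{four}, either
$\Gamma=\{s_1,s_3,d,e\}$ with $n=4$, or $\Gamma=\Pi_n$.

In the first case, \eqref{square} and $s_2s_3s_2^k=s_3^ks_2s_3$ give
\[
ds_3^2\,d^k\,s_1=s_1\,s_2s_3^2s_2^k=s_1e\,s_2s_3s_2^k=s_1e\,s_3^{k+1}e .
\]
The halves $ds_3^2d^j$ and $d^js_1$ lie in $H_2$ and $H_4$, where the edges of
$\Gamma$ form Artin graphs. As before they are rigid, contrary to
Lemma~\ref{halves}.

In the second case put $u=s_2\cdots s_{n-3}$ and $v=s_1\cdots s_{n-4}$, both empty
if $n=4$, and put $\lambda=[1,n-2]$ and $\mu=[n-1,n]$. Then
$\rho=u\lambda=\lambda v$ by \eqref{slide}. The relations \eqref{square} for the
quadrilateral $1,n-2,n-1,n$ give $ed\lambda=\mu ed$ and $ed\mu=\lambda ed$. As
$\mu$ commutes with $s_1,\dots,s_{n-3}$, we obtain
\[
ued\;s_1^k\;ued\rho=ued\,\mu\,s_1^k\,ued\,v=\rho\,ed\;s_1^k\;ued\,v .
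\]
The half $s_1^jue\,d\rho$ is rigid by Lemma~\ref{pseudo}. So is
$s_{n-3}^je\,d\rho$, and mirroring in the axis of symmetry of $\Pi_n$ turns this
word into $\rho\,ed\,s_1^j$. The other half $ued\,s_1^j$ is a subword of the
latter, so it is rigid too. This contradicts Lemma~\ref{halves} and completes
the proof.
\end{proof}

\end{document}
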